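\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title[Invariant pairings in the stable range]{Invariant differential pairings and the stable range of parabolic invariant theory}
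\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invariant multilinear differential pairings between irreducible bundles are classified on every flag manifold $G/P$ in two situations. In the first, one argument admits no invariant linear operator up to the order in question. In the second, there are at least $\dim G/P$ arguments whose weights avoid the non-negative integers, and all arguments may be degenerate. In both situations the number of pairings is an explicit tensor product multiplicity, and every pairing has a curved analogue on all regular parabolic geometries. The bound $\dim G/P$ is sharp for every AHS structure. For these structures we also count the local invariants whose degree in the curvature is at least the dimension, and show that in this range every invariant of the linearised curvature extends to an invariant of the structure.
\end{abstract}
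\maketitle

\section{Introduction}

Let $\xi$ and $\zeta$ be one-forms of projective weights $v$ and $w$ on a manifold with a projective structure. When the connection is changed by a one-form $\Upsilon$, the skew derivative $\nabla\wedge\xi$ changes by $v\,\Upsilon\wedge\xi$. Hence
$$w\,(\nabla\wedge\xi)\wedge\zeta+v\,\xi\wedge(\nabla\wedge\zeta)$$
is an invariant first order {\bf pairing}. In dimension at least three it spans the first order pairings into three-forms, unless $v=w=0$. At that point it vanishes, and the two pairings $d\xi\wedge\zeta$ and $\xi\wedge d\zeta$ take its place. Each argument is then {\bf degenerate}: it is the source of an invariant linear operator.

On a surface the two arguments are still degenerate, but there are no three-forms. It turns out that no additional pairing appears at any other order or target either. We will see that this happens because the number of arguments has reached the dimension, and that the same is true for every parabolic geometry.

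\medskip
The classification of invariant pairings was begun by Kroeske. In \cite{k1} he treats first order pairings for AHS structures and higher order pairings on $\mathbb{CP}_n$, leaving out degenerate cases. In \cite{k2} he constructs higher order pairings on general parabolic geometries outside a finite set of weights, and conjectures that the excluded weights are accounted for by invariant linear operators. On $G/P$ the count for generic weights is known from representation theory, see \cite{ev} and \cite{kob}. Curved pairings have been obtained from BGG sequences \cite{cd}, from splitting operators \cite{csi} and from the ambient metric \cite{cly}. For conformal quantization, Michel \cite{mi} related the critical weights to linear operators. When all arguments are degenerate the problem is delicate already on $\mathbb{CP}_1$, see \cite{kp} and \cite{mu}.

By polarisation, pairings with many arguments are the subject of Fefferman's {\bf parabolic invariant theory} \cite{fef}, which asks for all polynomial invariants of a field or of the geometric structure itself. There are far-reaching answers for conformal and CR geometry \cite{beg,go3,gh} and for projective geometry \cite{go1,go2}. They rely on special features of the groups concerned, and the comparison of the degree with the dimension already plays a role in them. We know of no earlier theorem of this kind that holds for all flag manifolds, or for all AHS structures.

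\medskip
The paper has three parts. Put $n=\dim G/P$.

The first part (section 4) is algebraic. Invariance under the nilradical $\p_+$ consists of $n$ conditions, one for each root. We show that these conditions can be distributed among the factors of a tensor product: if each factor is cofree for its share of the roots, then the product is cofree for all of $\p_+$. This is the main new idea.

The second part (sections 5 and 6) applies this to pairings on an arbitrary parabolic geometry. Giving all roots to one argument yields the classification, with curved analogues, as soon as that argument is non-degenerate. So only weights that admit a linear operator need to be excluded, which is the conclusion Kroeske was aiming at. Giving one root to each of $n$ arguments yields the same classification in totally degenerate cases (Theorem 1). For no AHS structure can $n$ be replaced by $n-1$.

The third part (section 7) uses the curvature itself as an argument. For every AHS structure we obtain a character formula for the invariants of degree at least $n$ in the curvature, and we show that there are no obstructions to invariance in these degrees (Theorem 2).

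We do not classify the totally degenerate pairings with fewer than $n$ arguments. Nor do we decide whether the invariants that we count are complete contractions of tractors, as in \cite{beg}.

\section{Conventions}

\subsection{Gradings}
Let $\g=\g_-\oplus\g_0\oplus\p_+$ be the graded complex semisimple Lie algebra associated to a parabolic subalgebra $\p=\g_0\oplus\p_+$. We write $E$ for the grading element, $\h\subset\g_0$ for a Cartan subalgebra and $n=\dim\p_+$. The roots of $\p_+$ are positive. The case in which $\g$ is simple and $\p_+=\g_1$ is that of an {\bf AHS structure}. We put $\N=\{0,1,2,\dots\}$.

\subsection{Dynkin diagrams}
Let $\V$ be a finite dimensional irreducible $\p$-module and let $\lambda$ be the highest weight of $\V^*$. As in \cite{k1}, the {\bf number over the node} of a simple root $\alpha$ is $\langle\lambda,\alpha^\vee\rangle$, and the simple roots of $\p_+$ are crossed. The numbers over uncrossed nodes lie in $\N$. Those over crossed nodes may be any complex numbers. The scalar $\omega(\V)$ by which $E$ acts is the {\bf geometric weight}. For any finite dimensional $\p$-module $\V$ we put
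$$M_\p(\V)=\U(\g)\otimes_{\U(\p)}\V^*.$$

\subsection{Graded modules}
A {\bf graded module} is a $\p$-module $N=\bigoplus_{d\geq0}N_d$ in which each $N_d$ is a finite dimensional completely reducible $\g_0$-module and $E$ acts on $N_d$ by $c-d$, for some constant $c$. We call $d$ the {\bf depth}, and put $N_d=0$ for $d<0$. Thus $\g_iN_d\subseteq N_{d-i}$ for $i\geq0$. Tensor products of graded modules are graded, and submodules and quotients inherit the depth.

We write $\ch N$ for the formal $\h$-character and $p(N)=\sum_d q^d\dim N_d$. With
$$\Theta=\prod_{\beta\text{ a root of }\p_+}(1-e^{-\beta})$$
we have $\ch\U(\g_-)=\Theta^{-1}$. For irreducible $\V$ the module $M_\p(\V)$ is graded with depth zero part $\V^*$, and $\ch M_\p(\V)=\Theta^{-1}\ch\V^*$.

\section{Parabolic geometries}

\subsection{Cartan connection}
Let $(\cG,\eta)$ be a Cartan geometry of type $(G,P)$, see \cite{cs}. For $X\in\g$ put $\hat X=\eta^{-1}(X)$. The {\bf curvature} is the function $\kappa$ on $\cG$ with values in $\K=\Lambda^2(\g/\p)^*\otimes\g$ for which
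\begin{equation}\label{comm}
[\hat X,\hat X']=\widehat{[X,X']}-\widehat{\kappa(X,X')}.
\end{equation}
The geometry is {\bf regular} if $\kappa$ takes values in the sum of the positive eigenspaces of $E$. It is {\bf normal} if $\partial^*\kappa=0$, where $\partial^*$ is the Kostant codifferential. AHS geometries are always regular.

Everything below is local. A section of the bundle $V$ associated to $\V$ is a germ of a function $s:\cG\to\V$ with
\begin{equation}\label{equiv}
\hat Y\langle v,s\rangle=\langle Yv,s\rangle\qquad\text{for }Y\in\p,\ v\in\V^*.
\end{equation}
The curvature is a section in this sense. We work in the holomorphic category. The proofs apply equally to smooth real geometries and complexified bundles, with invariance understood for the identity component of $P$.

\subsection{Invariant pairings}
Fix a class of geometries: either all regular ones or all regular normal ones. Two expressions are identified if they define the same function for all geometries in the class and all sections.

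Let $\cR$ be the algebra of polynomials in the curvature components $\hat X_1\cdots\hat X_r\langle a,\kappa\rangle$, where $r\geq0$, $X_i\in\g$ and $a\in\K^*$. Let $I$ be the ideal that they generate. The derivations $\hat Y$, $Y\in\p$, make $\cR$ a $\p$-module and preserve $I$. By \eqref{comm} and \eqref{equiv}, generators with all $X_i\in\g_-$ suffice. By regularity these have positive depth. So $\cR=\C\oplus I$ is a graded module and $I^r$ lies in depth at least $r$.

Now fix irreducible bundles $V_1,\dots,V_k$. Let $\cD$ be the $\cR$-module spanned by the products of $k$ factors, the $i$-th of which is an iterated derivative $\hat X_1\cdots\hat X_r\langle v,s_i\rangle$ of a section $s_i$ of $V_i$. Put
$$T=M_\p(\V_1)\otimes\dots\otimes M_\p(\V_k).$$
For $k=0$ we have $\cD=\cR$ and $T=\C$.

\begin{definition}\rm
An {\bf invariant pairing} from $V_1,\dots,V_k$ to an irreducible bundle $F$ is a $\p$-homomorphism $\F^*\to\cD$. Its {\bf order} is $M=\omega(\F)-\sum_i\omega(\V_i)$. It has {\bf degree at least $r$} in the curvature if its image lies in $I^r\cD$.
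\end{definition}

By \eqref{equiv}, these are exactly the universal polynomial formulae that take sections to a section of $F$. They use only the Cartan connection, so they do not depend on a choice of Weyl connection. A derivative along $\g_{-i}$ contributes $i$ to the order. For AHS structures this gives the usual notion of order.

\begin{lemma}\label{filt}
The $\p$-module $\cD$ is graded, and for all $r\geq0$
$$I^r\cD/I^{r+1}\cD\;\cong\;(I^r/I^{r+1})\otimes T .$$
The invariant pairings of order $M$ form the space $\Hom_{\g_0}(\F^*,\cD^{\p_+}_M)$. Those on $G/P$ form the space $\Hom_{\g_0}(\F^*,T^{\p_+}_M)$, and restriction to $G/P$ is induced by $\cD\to\cD/I\cD=T$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be a basis of $\g_-$ consisting of root vectors. Using \eqref{comm}, \eqref{equiv} and induction on the number of derivatives, every iterated derivative of a section becomes an $\cR$-linear combination of the ordered derivatives $\hat X_1^{a_1}\cdots\hat X_n^{a_n}\langle v,s\rangle$.

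The flows of $\hat X_1,\dots,\hat X_n$, applied in turn to a point $u\in\cG$, parametrise a submanifold transversal to the fibres. A section is an arbitrary $\V$-valued function of these parameters, and its ordered derivatives at $u$ are its partial derivatives at the origin. Any finite number of them can be prescribed. So $\cD$ is a free $\cR$-module on the products of ordered derivatives, and it is graded.

Modulo $I$, the rules \eqref{comm} and \eqref{equiv} are the defining relations of $M_\p(\V)$. The Poincar\'e--Birkhoff--Witt theorem therefore gives $\cD/I\cD=T$. Freeness and the Leibniz rule give the other quotients. Finally $\p_+$ acts trivially on $\F^*$, and $E$ determines the depth of its image. The description of pairings on $G/P$ by singular vectors in $T$ is the usual one, see \cite{k2}.
\end{proof}

\section{Cofree modules}

In this section $M\in\N$ is fixed. Equalities and inequalities between power series in $q$ refer to the coefficients of $q^0,\dots,q^M$.

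\subsection{An order on the roots}
Choose an element $\psi\in\h$ on which all roots are real, and call $\beta(\psi)/\beta(E)$ the {\bf slope} of a root $\beta$ of $\p_+$. No two of these roots are proportional, so for generic $\psi$ the slopes are distinct. Number the roots $\beta_1,\dots,\beta_n$ by decreasing slope. Let $Z_i$ be a root vector for $\beta_i$ and put $h_i=\beta_i(E)\geq1$.

This is a convex order: for $l<i$, the bracket $[Z_l,Z_i]$ is zero or a multiple of some $Z_t$ with $l<t<i$. An {\bf interval} is a subalgebra of the form $\fb=\langle Z_a,Z_{a+1},\dots,Z_b\rangle$, or the zero subalgebra. We put $\theta_\fb=\prod_{i=a}^b(1-q^{h_i})$ and $\theta_0=1$.

For a graded module $N$, let $N^{(i)}$ be the common kernel of $Z_a,\dots,Z_i$, and let $N^{(a-1)}=N$. By convexity $Z_i$ preserves $N^{(i-1)}$.

\begin{definition}\rm
The module $N$ is {\bf $\fb$-cofree} (up to depth $M$) if
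$$Z_i:N^{(i-1)}_d\longrightarrow N^{(i-1)}_{d-h_i}$$
is surjective for all $a\leq i\leq b$ and all $d\leq M$. It is {\bf cofree} if this holds for $\fb=\p_+$.
\end{definition}

Every module is cofree for the zero interval. Direct summands of $\fb$-cofree modules are $\fb$-cofree.

\begin{lemma}\label{lower}
For every graded module, $p(N)\leq p(N^{\fb})/\theta_\fb$. Equality holds if and only if $N$ is $\fb$-cofree. If $N$ is cofree, then in depths at most $M$
$$\ch N^{\p_+}=\Theta\,\ch N .$$
\end{lemma}

\begin{proof}
Let $c_i$ be the series whose $d$-th coefficient is the dimension of the cokernel of the map in the definition. The kernel of this map is $N^{(i)}_d$, so
$$(1-q^{h_i})\,p(N^{(i-1)})=p(N^{(i)})-c_i .$$
Iteration gives
$$\frac{p(N^\fb)}{\theta_\fb}-p(N)=\sum_{i=a}^b\frac{c_i}{(1-q^{h_a})\cdots(1-q^{h_i})}.$$
The right hand side has non-negative coefficients, and it vanishes exactly when all $c_i$ do. In that case the same count in each weight space gives $\ch N^{(i)}=(1-e^{-\beta_i})\ch N^{(i-1)}$.
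\end{proof}

\begin{lemma}\label{exact}
Let $0\to A\to B\to C\to0$ be an exact sequence of graded modules with $A$ cofree. Then $B^{\p_+}\to C^{\p_+}$ is surjective in depths at most $M$. If $C$ is cofree as well, then so is $B$.
\end{lemma}

\begin{proof}
Suppose that $0\to A^{(i-1)}\to B^{(i-1)}\to C^{(i-1)}\to0$ is exact in depths at most $M$, as it is for $i=1$. Apply the snake lemma to $Z_i$, acting from depth $d\leq M$. Its cokernel on $A^{(i-1)}$ is zero. So the sequence of kernels $A^{(i)},B^{(i)},C^{(i)}$ is exact, and the cokernels on $B^{(i-1)}$ and $C^{(i-1)}$ are isomorphic. Both claims follow by induction.
\end{proof}

\subsection{Tensor products}
Lemma \ref{lower} bounds the number of invariants from below. The next lemma bounds it from above.

\begin{lemma}\label{upper}
Let $\fa$ and $\fb$ be consecutive intervals, either of which may be zero. For graded modules $N$ and $L$,
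$$p\big((N\otimes L)^{\fa+\fb}\big)\leq p(N^{\fa})\,p(L^{\fb}).$$
\end{lemma}

\begin{proof}
Choose a real number $s$ that is smaller than the slopes in $\fa$ and larger than those in $\fb$. Then $\phi=\psi-sE$ is positive on the roots of $\fa$ and negative on those of $\fb$. Define the {\bf level} on $N\otimes L$ to be the real part of the eigenvalue of $1\otimes\phi$.

Let $x\neq0$ be an $(\fa+\fb)$-invariant of depth $d$, and let $x_t$ be its non-zero component of lowest level $t$. A root vector $Z$ of root $\beta$ acts as $Z\otimes1+1\otimes Z$. The first summand preserves the level and the second shifts it by $\beta(\phi)$.
\begin{itemize}
\item If $Z\in\fa$, the component of $Zx$ of level $t$ is $(Z\otimes1)x_t$.
\item If $Z\in\fb$, the component of $Zx$ of level $t+\beta(\phi)<t$ is $(1\otimes Z)x_t$.
\end{itemize}
Both vanish, so $x_t\in N^\fa\otimes L^\fb$. Thus the invariants of depth $d$, filtered by level, have an associated graded space that embeds in $(N^\fa\otimes L^\fb)_d$.
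\end{proof}

\begin{proposition}\label{key}
Divide $Z_1,\dots,Z_n$ into consecutive intervals $\fb_1,\dots,\fb_k$, some of which may be zero. If $N_i$ is $\fb_i$-cofree for every $i$, then $N_1\otimes\dots\otimes N_k$ is cofree. In particular:
\begin{enumerate}
\item the tensor product of a cofree module with any graded module is cofree;
\item a tensor product is cofree if it has $n$ distinct factors $N_1,\dots,N_n$ such that $Z_i$ is surjective on $N_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=N_1\otimes\dots\otimes N_k$. Lemma \ref{lower}, repeated use of Lemma \ref{upper} and the hypothesis give
$$p(N)\leq\frac{p(N^{\p_+})}{\theta_{\p_+}}\leq\prod_{i}\frac{p(N_i^{\fb_i})}{\theta_{\fb_i}}=\prod_i p(N_i)=p(N).$$
So equality holds throughout, and $N$ is cofree by Lemma \ref{lower}.
\end{proof}

\subsubsection{Remark}
The proof also parametrises the invariants. Passing repeatedly to the component of lowest level identifies the associated graded space of $N^{\p_+}$ with $N_1^{\fb_1}\otimes\dots\otimes N_k^{\fb_k}$, in depths at most $M$. When one factor receives all the roots, this is the familiar parametrisation of intertwining operators by their expectation values \cite{ev}.

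\section{Pairings on parabolic geometries}

It remains to recognise the hypothesis of Proposition \ref{key} in terms of the bundles. We say that a root of $\p_+$ {\bf involves} a node if the corresponding simple root occurs in it.

\begin{lemma}\label{nondeg}
Suppose that on $G/P$ there is no non-zero invariant linear operator of order $1,\dots,M$ from $V$ to an irreducible bundle. Then $M_\p(\V)$ is cofree up to depth $M$.
\end{lemma}

\begin{proof}
Put $N=M_\p(\V)$. The hypothesis says that $N^{\p_+}_d=0$ for $1\leq d\leq M$. Hence $p(N^{\p_+})/\theta_{\p_+}=\dim\V/\theta_{\p_+}=p(N)$, and Lemma \ref{lower} applies.
\end{proof}

\begin{lemma}\label{onto}
Suppose that $\beta_i$ involves a node over which $\V$ carries a number outside $\N$. Then $Z_i$ is surjective on $M_\p(\V)$, and hence on each of its quotients.
\end{lemma}

\begin{proof}
Let $N^*$ be the graded dual of $N=M_\p(\V)$. Suppose that $Z_i$ is not surjective on $N$. Then it has a kernel on $N^*$. Since $\operatorname{ad}Z_i$ is nilpotent, the vectors killed by a power of $Z_i$ form a non-zero $\g$-submodule $S\subseteq N^*$.

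The algebra $\g_-$ acts locally nilpotently on $N^*$. Its invariants are the irreducible $\g_0$-module $\V$, because $N=\U(\g_-)\V^*$. Therefore $S$ contains $\V$, and also $L=\U(\g)\V$.

We now use a theorem of Fernando and Kac (\cite{fer}, Corollary 2.7): the elements of $\g$ that act locally finitely on a finitely generated $\g$-module form a subalgebra. For $L$ this subalgebra contains the negative Borel subalgebra and $Z_i$. It is therefore parabolic, and contains the root vector of every simple root $\alpha$ involved in $\beta_i$. So the lowest weight vector of $\V$, whose weight is $-\lambda$, generates a finite dimensional module for the $\mathfrak{sl}_2$ of $\alpha$. This gives $\langle\lambda,\alpha^\vee\rangle\in\N$ for all these $\alpha$, contrary to the hypothesis.
\end{proof}

\begin{theorem}[Main Result 1]\label{main1}
Let $G/P$ be any flag manifold, of dimension $n$. Let $V_1,\dots,V_k$ be irreducible bundles and let $M\in\N$. Assume one of the following.
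\begin{enumerate}
\item[(a)] One of the $V_i$ admits no non-zero invariant linear operator of order $1,\dots,M$ to an irreducible bundle on $G/P$.
\item[(b)] The $n$ roots of $\p_+$ can be assigned to distinct arguments in such a way that each root involves a node over which its argument carries a number outside $\N$.
\end{enumerate}
Then, for every irreducible bundle $F$ with $\omega(\F)=M+\sum_i\omega(\V_i)$, the invariant pairings
$$\Gamma(V_1)\times\dots\times\Gamma(V_k)\longrightarrow\Gamma(F)$$
on $G/P$ form a space whose dimension is the multiplicity of $\F$ in the $\g_0$-module
\begin{equation}\label{count}
\U(\p_+)^{\otimes(k-1)}\otimes\V_1\otimes\dots\otimes\V_k .
\end{equation}
Each of them is the restriction of an invariant pairing defined on all regular parabolic geometries of type $(G,P)$.
\end{theorem}

\begin{proof}
The module $T$ is cofree up to depth $M$. In case (a) this follows from Lemma \ref{nondeg} and Proposition \ref{key}(1). In case (b) it follows from Lemma \ref{onto} and Proposition \ref{key}(2). By Lemma \ref{lower}, in depth $M$,
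$$\ch T^{\p_+}=\Theta\,\ch T=\Theta^{-(k-1)}\prod_i\ch\V_i^* .$$
This is the character dual to that of \eqref{count}. Lemma \ref{filt} now gives the dimension.

By Lemma \ref{filt} and Proposition \ref{key}(1), every quotient $I^r\cD/I^{r+1}\cD$ is cofree. The module $I^{M+1}\cD$ vanishes in depths at most $M$. Descending induction with Lemma \ref{exact} shows that $I\cD$ is cofree. By the same lemma $\cD_M^{\p_+}\to T_M^{\p_+}$ is surjective. It splits as a map of $\g_0$-modules, so every homomorphism $\F^*\to T_M^{\p_+}$ lifts.
\end{proof}

For $k=2$ and an AHS structure, the relevant part of \eqref{count} is $\odot^M\g_1\otimes\V_1\otimes\V_2$. This is the multiplicity found for $\mathbb{CP}_n$ in \cite{k1}.

\subsubsection{Remark}
By Lemma \ref{lower}, $T$ is cofree exactly when \eqref{count} gives the correct dimension for all targets of order at most $M$. The second half of the proof used nothing else. So a pairing can fail to have a curved analogue only if the same arguments violate \eqref{count} at some order not exceeding its own.

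\begin{corollary}\label{maximal}
Let $P$ be maximal. The conclusions of Theorem \ref{main1} hold whenever at least $n$ of the arguments carry a number outside $\{0,1,\dots,M-1\}$ over the crossed node.
\end{corollary}

\begin{proof}
Every root of $\p_+$ involves the crossed node. If all $n$ numbers lie outside $\N$, then (b) holds. Otherwise some $\V_i$ carries an integer $a\geq M$, and its weight $\lambda$ is dominant integral. The maximal submodule of $M_\p(\V_i)$ is then generated by a highest weight vector of depth $a+1$ (\cite{hu}, Theorem 21.4). All singular vectors of positive depth lie in this submodule, so (a) holds.
\end{proof}

Thus, with $n$ arguments, the resonances that depend on the tensor type of the bundles play no role. In the notation of \cite{k1}, only the excluded weights with $j=0$ survive.

\begin{corollary}\label{poly}
Let $P$ be maximal. Let $N$ be a graded quotient of a finite sum of modules $M_\p(\V)$, none of which carries a number in $\N$ over the crossed node. Then
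$$\ch\,(\odot^kN)^{\p_+}=\Theta\,\ch\odot^kN\qquad\text{for all }k\geq n.$$
\end{corollary}

\begin{proof}
The module $\odot^kN$ is a direct summand of $N^{\otimes k}$. The latter is cofree for every $M$, by Lemma \ref{onto} and Proposition \ref{key}(2).
\end{proof}

This counts the polynomial invariants of degree $k\geq n$ of a single field on $G/P$. Taking a proper quotient of $M_\p(\V)$ covers the solutions of any invariant linear system on $V$. If $\V$ carries $a\in\N$, one can take for $N$ the maximal submodule of $M_\p(\V)$, whose generator carries $-a-2$. This covers sections modulo the kernel of the first BGG operator.

\subsubsection{Examples}
\begin{enumerate}
\item On a projective surface $n=2$. The bilinear pairings between any two irreducible bundles whose crossed numbers lie outside $\N$ are given by \eqref{count}, at all orders. Unweighted one-forms carry $-2$, so this proves the claim made in the introduction.
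\item Consider conformal densities in dimension $n\geq3$, and let $M$ be even. A density of weight $w$ satisfies (a) unless $w\in\{0,\dots,M-1\}$ or $w+\frac n2\in\{1,\dots,\frac M2\}$. For all other $w$ there is, up to scale, one density-valued pairing of order $M$ on the sphere with densities of any second weight. It has a curved analogue. This includes $M>n$ for even $n$, where the ambient construction of \cite{cly} is not available.
\end{enumerate}

\section{The problem with few arguments}

Neither restriction in Corollary \ref{maximal} can be dropped.

First take $k$ unweighted functions on an AHS manifold. They carry the number $0$. The expressions $f_1\cdots df_i\cdots f_k$ are $k$ independent first order pairings into one-forms, whereas \eqref{count} gives $k-1$. So arguments with numbers in $\{0,\dots,M-1\}$ cannot be counted towards $n$, however many there are.

\begin{proposition}
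For every AHS structure with $n\geq2$, the formula \eqref{count} fails for the first order pairings from $n-1$ unweighted one-forms to $n$-forms.
\end{proposition}

\begin{proof}
Put $k=n-1$. Here $T_0=\g_{-1}^{\otimes k}$, and $T_1$ consists of $k$ copies of $\g_{-1}\otimes T_0$. The space $T_1^{\p_+}$ is the kernel of the action map
$$\delta:T_1\longrightarrow\Hom(\g_1,T_0)=\g_{-1}^{\otimes n}.$$
On a single factor, $Z\in\g_1$ takes $X\otimes Y\in\g_{-1}\otimes\g_{-1}$ to $[[Z,X],Y]$. If $B$ is the Killing form, then
$$B(Z',[[Z,X],Y])=B([Z',[Z,X]],Y)$$
is symmetric in $Z,Z'\in\g_1$, because $\g_1$ is abelian. So the image of $\delta$ is killed by the alternation onto $\Lambda^n\g_{-1}$.

Let $m$ be the multiplicity of $\Lambda^n\g_{-1}$ in $\g_{-1}^{\otimes n}$. Its multiplicity in the kernel of $\delta$ is then at least $km-(m-1)$. But \eqref{count} gives $(k-1)m$.
\end{proof}

\section{Curvature invariants of AHS structures}

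In this section $\g$ is simple, $\p_+=\g_1$ and $n\geq2$. The algebra $\cR$ is formed for the class of normal geometries. To use the curvature as an argument we need the structure of $I^s/I^{s+1}$.

\subsection{The linearised curvature}
On the big cell $\exp\g_{-1}\subset G/P$, the polynomial sections of the bundle associated to $\V$ form the graded dual of $M_\p(\V)$. Let $d^\nabla$ be the exterior derivative twisted by the flat connection of the adjoint tractor bundle. Let $\mathcal{K}$ be the space of polynomial two-forms $\varphi$ with values in this bundle that satisfy
$$\partial^*\varphi=0,\qquad d^\nabla\varphi=0 .$$
Let $\cL$ be the graded dual of $\mathcal{K}$. It is the quotient of $M_\p(\K)$ by the $\g$-submodule generated by the components of these two equations.

Put $\cH_i=H_i(\p_+,\g)$. We use the following facts.
\begin{enumerate}
\item On $G/P$ the BGG operators $D_i:\Gamma(\cH_i)\to\Gamma(\cH_{i+1})$ form a resolution of the constant sheaf $\g$. Projection to $\cH_2$ identifies the solutions of the two equations above with $\ker D_2$. See \cite{css} and \cite{cd}.
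\item The highest weights of $\cH_2^*$ are obtained from the highest root by the affine action of Weyl group elements of length two. In particular they are not dominant. Moreover $\partial^*\partial$ is invertible on the image of $\partial^*$. See \cite{kos}.
\end{enumerate}
The operators $D_i$ commute with $E$, so (1) also holds for polynomial sections. Dualising, $\cL$ is a quotient of $M_\p(\cH_2)$, and the sequence
$$0\to\cL\to M_\p(\cH_1)\to M_\p(\cH_0)\to\g^*\to0$$
is exact. By (2) and Lemma \ref{onto}, every $Z_i$ is surjective on $\cL$. The exact sequence gives
\begin{equation}\label{chL}
\ch\cL=\ch\g+\Theta^{-1}\big(\ch\cH_1^*-\ch\cH_0^*\big).
\end{equation}

The next proposition says that the linearised theory is unobstructed. Its ingredients are standard. Compare the deformation complex of \cite{cap} and the conformal jet isomorphism theorem in \cite{gh}.

\begin{proposition}\label{smooth}
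For every $s\geq0$ there is an isomorphism of $\p$-modules $\odot^s\cL\cong I^s/I^{s+1}$.
\end{proposition}

\begin{proof}
By \eqref{comm}, the fields $\hat X$ make $I/I^2$ a $\g$-module, and it is a quotient of $M_\p(\K)$. The components of $\partial^*\kappa$ vanish by normality. The Bianchi identity (\cite{cs}, Proposition 1.5.9) says that the flat formula for $d^\nabla$, applied to $\kappa$, equals a quadratic expression in $\kappa$. Hence $\cL$ maps onto $I/I^2$, and $\odot^s\cL$ maps onto $I^s/I^{s+1}$.

For injectivity, let $\varphi\in\mathcal{K}$. We construct a family of normal geometries, holomorphic in $t$ and equal to the flat model at $t=0$, whose curvature is $t\varphi+O(t^2)$.

Near the origin of the big cell, a Cartan connection is given by a $\g$-valued one-form $A$ whose component $A_{-1}$ is a coframe. Its curvature is determined by $dA+\frac12[A,A]=\kappa(A_{-1},A_{-1})$. Let $A^0$ be the flat one. The Poincar\'e lemma provides a $\g$-valued one-form $a$ with $d^\nabla a=\varphi$. Then $A^0+ta$ has curvature $t\varphi+O(t^2)$, and so $\partial^*\kappa=O(t^2)$.

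Write $\kappa=\kappa^1+\kappa^2+\kappa^3$, where $\kappa^l$ takes values in $\g_{l-2}$. We always have $\partial^*\kappa^3=0$. For $l\in\{1,2\}$, let $\Phi$ be a function with values in $\g_{-1}^*\otimes\g_{l-1}$. Replacing $A$ by $A+\Phi(A_{-1})$ leaves the components below $\kappa^l$ unchanged and adds $\partial\Phi$ to $\kappa^l$. Do this with
$$\Phi=-(\partial^*\partial)^{-1}\partial^*\kappa^l,$$
first for $l=1$ and then for $l=2$. The result is normal. Both corrections are $O(t^2)$, so the curvature is still $t\varphi+O(t^2)$.

Now let $Q\in\odot^s\cL$, and let $\tilde Q\in I^s$ be a corresponding polynomial in the curvature components. On the family just constructed, its value at the origin is $t^sQ(\varphi)+O(t^{s+1})$. Elements of $I^{s+1}$ have value $O(t^{s+1})$. So if $\tilde Q\in I^{s+1}$, then $Q(\varphi)=0$ for all $\varphi\in\mathcal{K}$, and $Q=0$.
\end{proof}

\subsection{The stable range}
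We call the elements of $(\odot^s\cL\otimes T)^{\p_+}$ the {\bf linearised invariants} of degree $s$. They are the invariant expressions on $G/P$ that are multilinear in the sections and of degree $s$ in a solution $\varphi\in\mathcal{K}$.

\begin{theorem}[Main Result 2]\label{main2}
Consider the normal geometries of any AHS type, of dimension $n\geq2$. Let $V_1,\dots,V_k$ be irreducible bundles, $k\geq0$, and suppose that $j$ of them carry a number outside $\N$ over the crossed node. Let $r\in\N$ satisfy $r+j\geq n$.
\begin{enumerate}
\item The invariant pairings into an irreducible bundle $F$ that have degree at least $r$ in the curvature form a space whose dimension is the multiplicity of $\F^*$ in
$$\Theta\cdot\ch T\cdot\sum_{s\geq r}\ch\odot^s\cL ,$$
where $\ch\cL$ is given by \eqref{chL}.
\item Every formula that is invariant modulo terms of degree at least $r$ in the curvature becomes invariant after adding suitable terms of degree at least $r$.
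\item Every linearised invariant of degree $s\geq r-1$ is the leading part of an element of $(I^s\cD)^{\p_+}$.
\end{enumerate}
In particular, for $k=0$, the scalar and tensor-valued local invariants of the structure that have degree at least $n$ in the curvature are counted by $\Theta\sum_{s\geq n}\ch\odot^s\cL$.
\end{theorem}

\begin{proof}
Fix any $M$. By Lemma \ref{filt} and Proposition \ref{smooth},
$$I^s\cD/I^{s+1}\cD\cong\odot^s\cL\otimes T .$$
This is a direct summand of $\cL^{\otimes s}\otimes T$. For $s\geq r$ that product has $s+j\geq n$ factors on which all $Z_i$ are surjective. It is therefore cofree by Proposition \ref{key}(2). Descending induction from $s>M$, using Lemma \ref{exact}, shows that $I^s\cD$ is cofree for all $s\geq r$.

Statement (1) is now Lemma \ref{lower} for $I^r\cD$. For (2) and (3), apply Lemma \ref{exact} to
$$0\to I^r\cD\to\cD\to\cD/I^r\cD\to0$$
and to
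$$0\to I^{s+1}\cD\to I^s\cD\to\odot^s\cL\otimes T\to0 .$$
The resulting surjections on $\p_+$-invariants split over $\g_0$, so the corrections can be made equivariantly.
\end{proof}

\subsubsection{Remark}
Statement (2) applies to linear operators too. Invariant operators on $G/P$ need not have curved analogues \cite{gr}. But for any AHS structure and any order, the obstructions occur only in degrees less than $n$ in the curvature. We do not claim that $n$ is the best threshold for expressions in the curvature alone.

\subsubsection{Example}
For projective surfaces, $\cH_2$ is two dimensional and $\cH_3=0$, so $\cL=M_\p(\cH_2)$. As modules for $\mathfrak{sl}_2\C\subset\g_0$, the first two pieces are $\cL_3=\C^2$ and $\cL_4=\C^2\otimes\C^2$. In depth $10$, the character $\Theta\sum_{s\geq3}\ch\odot^s\cL$ is that of
$$\odot^2\C^2\otimes\C^2\otimes\C^2\;-\;\odot^3\C^2\otimes\C^2 .$$
The first term contains the trivial module once, and the second does not contain it. So there is, up to scale, exactly one scalar invariant of this weight and of degree at least three. It is Liouville's classical invariant $\nu_5$ \cite{li}.

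\begin{thebibliography}{99}
\bibitem{beg} T.~N.~Bailey, M.~G.~Eastwood and C.~R.~Graham, \emph{Invariant theory for conformal and CR geometry}, Ann. of Math. 139 (1994), 491--552.
\bibitem{cd} D.~M.~J.~Calderbank and T.~Diemer, \emph{Differential invariants and curved Bernstein--Gelfand--Gelfand sequences}, J. Reine Angew. Math. 537 (2001), 67--103.
\bibitem{cap} A.~\v{C}ap, \emph{Infinitesimal automorphisms and deformations of parabolic geometries}, J. Eur. Math. Soc. 10 (2008), 415--437.
\bibitem{csi} A.~\v{C}ap and J.~\v{S}ilhan, \emph{Equivariant quantizations for AHS-structures}, Adv. Math. 224 (2010), 1717--1734.
\bibitem{cs} A.~\v{C}ap and J.~Slov\'ak, \emph{Parabolic Geometries I}, Amer. Math. Soc., 2009.
\bibitem{css} A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek, \emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math. 154 (2001), 97--113.
\bibitem{cly} J.~S.~Case, Y.-J.~Lin and W.~Yuan, \emph{Curved versions of the Ovsienko--Redou operators}, Int. Math. Res. Not. (2023).
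\bibitem{ev} P.~Etingof and A.~Varchenko, \emph{Exchange dynamical quantum groups}, Comm. Math. Phys. 205 (1999), 19--52.
\bibitem{fef} C.~Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. 31 (1979), 131--262.
\bibitem{fer} S.~L.~Fernando, \emph{Lie algebra modules with finite dimensional weight spaces I}, Trans. Amer. Math. Soc. 322 (1990), 757--781.
\bibitem{go1} A.~R.~Gover, \emph{Invariants on projective space}, J. Amer. Math. Soc. 7 (1994), 145--158.
\bibitem{go2} A.~R.~Gover, \emph{Invariants and calculus for projective geometries}, Math. Ann. 306 (1996), 513--538.
\bibitem{go3} A.~R.~Gover, \emph{Invariant theory and calculus for conformal geometries}, Adv. Math. 163 (2001), 206--257.
\bibitem{gr} C.~R.~Graham, \emph{Conformally invariant powers of the Laplacian II: nonexistence}, J. London Math. Soc. 46 (1992), 566--576.
\bibitem{gh} C.~R.~Graham and K.~Hirachi, \emph{Inhomogeneous ambient metrics}, IMA Vol. Math. Appl. 144, Springer, 2008, 403--420.
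\bibitem{hu} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.
\bibitem{kob} T.~Kobayashi, \emph{Restrictions of generalized Verma modules to symmetric pairs}, Transform. Groups 17 (2012), 523--546.
\bibitem{kp} T.~Kobayashi and M.~Pevzner, \emph{Differential symmetry breaking operators II}, Selecta Math. 22 (2016), 847--911.
\bibitem{kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem{k1} J.~Kroeske, \emph{Invariant differential pairings}, arXiv preprint, March 2007.
\bibitem{k2} J.~Kroeske, \emph{Invariant bilinear differential pairings on parabolic geometries}, Ph.D. thesis, University of Adelaide, 2008, arXiv:0904.3311.
\bibitem{li} R.~Liouville, \emph{Sur les invariants de certaines \'equations diff\'erentielles et sur leurs applications}, J. \'Ecole Polytechnique 59 (1889), 7--76.
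\bibitem{mi} J.-P.~Michel, \emph{Conformally equivariant quantization -- a complete classification}, SIGMA 8 (2012), 022.
\bibitem{mu} R.~Murakami, \emph{Branching problem of tensoring two Verma modules and its application to differential symmetry breaking operators}, arXiv:2403.19106.
\end{thebibliography}

\end{document}
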